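\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{The}{Theorem}[subsection]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\nopagebreak\medskip}
\begin{document}

\begin{center}
{\Large\bf Optimal Local Finite Generation of Multiplier Ideal Sheaves\footnote{Mathematics Subject Classification: 32C35, 32U05, 32A36}}
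\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} We study how many generators the multiplier ideal sheaf $\cI(m\varphi)$ needs on a relatively compact subset of a bounded pseudoconvex domain in $\C^n$, when sections of norm one must be decomposed with coefficients of size at most $A$. If $\varphi$ has analytic singularities, we show that $O((m/\log A)^n+m^{n-1})$ generators suffice, for all $m$ and all $A$ larger than a constant. This bound is optimal in the whole range. In particular, the number of generators in Popovici's effective coherence theorem, which he bounded by $O(m^n)$, has exact order $(m/\log m)^n$. For an arbitrary psh function we obtain coefficients bounded independently of $m$ and $\varphi$, and we estimate the number of generators from both sides by integrals of the Bergman kernel. This number is $O(m^n)$ whenever the Monge--Amp\`ere measure of $\varphi$ is well defined. For general $\varphi$ it can grow arbitrarily fast as soon as $n\geq 2$.}

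\subsection{Introduction}

Let $\varphi\not\equiv-\infty$ be a plurisubharmonic (psh) function on a bounded pseudoconvex domain $\Omega\subset\C^n$. Its multiplier ideal sheaf $\cI(\varphi)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-2\varphi}$ is locally integrable. For an open set $D$ and a psh weight $\psi$, we write $\cH_D(\psi)$ for the Hilbert space of those $f\in\cO(D)$ with
$$\|f\|^2_{D,\psi}:=\int_D|f|^2e^{-2\psi}\,d\lambda<+\infty .$$
By Nadel's theorem ([Nad90]), $\cI(m\varphi)$ is coherent and is generated by $\cH_\Omega(m\varphi)$. Finitely many elements of this space therefore generate it on any relatively compact subset. We ask how their number depends on $m$ and on the size allowed for the coefficients.

Throughout the paper we fix nonempty open sets $U\subset\subset B\subset\Omega$, with $B$ pseudoconvex.

\begin{Def}\label{def:N}
For $A\geq1$, let $N(\psi,A)$ be the least $N$ for which there is an orthonormal family $\sigma_1,\dots,\sigma_N$ in $\cH_\Omega(\psi)$ such that every $f\in\cH_B(\psi)$ can be written as
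$$f=\sum_{j=1}^Nb_j\sigma_j\quad\mbox{on }U,\qquad b_j\in\cO(U),\qquad \sup_U\sum_{j=1}^N|b_j|^2\leq A^2\,\|f\|^2_{B,\psi}.$$
\end{Def}

We say that $\varphi$ has {\bf analytic singularities} if it is locally of the form
$$\varphi=c\log|g|+u,\leqno(\star)$$
where $c>0$, the map $g=(g_1,\dots,g_p)$ is holomorphic, and $u$ is $C^\infty$.

Our starting point is the main theorem of Popovici ([Pop10], Theorem 0.1.1 in the arXiv version; see also [Pop04]). It assumes that $\varphi$ is strictly psh, that $B\subset\subset\Omega$ is a ball, that $U$ is a suitably small concentric ball, and that $m$ is large. It provides integers $N_m$ such that
\begin{equation}\label{eq:pop}
N\big(m\varphi,\sqrt{CN_m}\,\big)\leq N_m,
\end{equation}
with $N_m=O(m^n)$ if $\varphi$ has analytic singularities. We know of no later improvement of these bounds. Our first result gives the optimal relation between the number of generators and the size of the coefficients.

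\begin{The}\label{th:main}
Let $\varphi$ be psh on $\Omega$. Assume either that $(\star)$ holds on $\Omega$ with $g$ bounded, or that $(\star)$ holds near a point $x_0\in B$ and $U$ is a small enough ball centred at $x_0$. There are constants $A_0\geq2$ and $C>0$ such that, for all $m\geq1$ and all $A\geq A_0$:

\smallskip
\noindent$(a)$ \quad $\displaystyle N(m\varphi,A)\leq C\,\Big(\Big(\frac m{\log A}\Big)^n+m^{n-1}\Big)$;

\smallskip
\noindent$(b)$ \quad $N(m\varphi,A)\geq C^{-1}(m/\log A)^n$, if $\varphi$ is strictly psh on some ball in $U$;

\smallskip
\noindent$(c)$ \quad $N(m\varphi,A)\geq C^{-1}m^{n-1}$, if $g$ has an isolated zero in $U$.
\end{The}

Thus constant bounds on the coefficients cost $m^n$ generators, while the subexponential bound $A=\exp(m^{1/n})$ already brings their number down to $m^{n-1}$. For strictly psh $\varphi$, the theorem gives the exact order of $N(m\varphi,A)$ when $\log A\leq m^{1/n}$. It does so for all $A\geq A_0$ if $\varphi$ also has an isolated pole in $U$. We do not determine the order for an individual $\varphi$ without isolated poles when $\log A>m^{1/n}$. Taking $A$ to be a power of $m$, we get the sharp form of Popovici's theorem.

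\begin{Cor}\label{cor:main}
Let $\varphi$ be strictly psh with analytic singularities, and let $U$ be a small enough ball around a point of $B$. For large $m$, the least $N_m$ satisfying $(\ref{eq:pop})$ lies between two positive constant multiples of $(m/\log m)^n$. This order is still attained if the factor $CN_m$ in the coefficient estimate is lowered to $m^\varepsilon$, for any fixed $0<\varepsilon<1$.
\end{Cor}

We next drop all assumptions on the weight. The Bergman kernel on the diagonal and the Bergman measure are
$$B_{\psi,D}(z):=\sup\{|f(z)|^2:\ \|f\|_{D,\psi}\leq1\},\qquad \beta_{\psi,D}:=B_{\psi,D}\,e^{-2\psi}\,d\lambda .$$
The measure $\beta_{\psi,\Omega}$ is known to be locally finite, as a consequence of coherence (cf.\ [Pop10]).

\begin{The}\label{th:general}
Let $K\subset U$ be compact, and let $B'$ be pseudoconvex with $U\subset\subset B'\subset\subset B$. There is a constant $C$, depending only on $K,U,B'$ and $\Omega$, such that for every psh function $\psi\not\equiv-\infty$ on $\Omega$ and every $A\geq1$,
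$$N(\psi,C)\leq C\,\beta_{\psi,\Omega}(B')\qquad\mbox{and}\qquad N(\psi,A)\geq\frac{\beta_{\psi,\Omega}(K)}{C\,(1+\log A)^n}.$$
\end{The}

Compared with (\ref{eq:pop}), this removes the factor $N_m$ from the coefficient estimate, the strict positivity of $\varphi$, the lower bound on $m$ and the smallness of $U$.

It remains to decide whether the bound $O(m^n)$ requires analytic singularities. Let $\cD$ be the domain of definition of the Monge--Amp\`ere operator in the sense of Cegrell and B\l ocki ([Ceg04], [Blo06]). It contains the locally bounded psh functions, those which are locally bounded outside a compact set, and all subharmonic functions if $n=1$.

\begin{The}\label{th:beyond}
$(a)$ Suppose that every point of $\Omega$ has a neighbourhood on which the psh function $\varphi$ either belongs to $\cD$, or has the form $(\star)$ with $u$ merely bounded. Then $N(m\varphi,C)\leq C_\varphi\,m^n$ for all $m\geq1$, with $C$ independent of $\varphi$ and $m$.

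\smallskip
\noindent$(b)$ Let $n\geq2$, and let $A_m\geq2$ be any sequence. There is a strictly psh function $\varphi$ on $\Omega$, continuous outside a hyperplane and with zero Lelong numbers, such that $N(m\varphi,A_m)>A_m$ for all large $m$.

\smallskip
\noindent$(c)$ If $n\geq3$, there is also a strictly psh function $\varphi$ for which the stalk of $\cI(m\varphi)$ at a given point needs more than $A_m$ generators for all large $m$.
\end{The}

In particular, for $n\geq2$ no growth rate for the integers $N_m$ in (\ref{eq:pop}) is valid for all strictly psh functions.

For smooth weights, the asymptotics of $\beta_{m\varphi,\Omega}$ are given in [Lin01] and [Ber03], and [Pop10] treats analytic singularities. On compact manifolds, B\l ocki and Darvas ([BD26]) recently proved convergence of the normalized Bergman measures for all potentials of full mass. In that setting the total mass is the dimension of a space of global sections, so it is automatically $O(m^n)$. Theorems \ref{th:general} and \ref{th:beyond} show that the local situation is different.

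The paper is organized as follows. Section \ref{s:traces} contains the estimates of Bergman measures. The main one bounds the mass of small cells defined by means of high roots of the $g_l$. In section \ref{s:generation} we turn these estimates into generation statements. As in [Pop10], we use eigenvectors of Toeplitz concentration operators, an idea going back to Landau ([Lan67]), and we remove an error term by iteration. The new step is to merge eigenvectors belonging to distant cells into a single generator, and to separate them again by using Gaussian peak functions as coefficients. Section \ref{s:examples} contains the counterexamples.

\subsection{Traces of Toeplitz concentration operators}\label{s:traces}

We write $dd^c=\frac i\pi\partial\bar\partial$ and $\omega=dd^c|z|^2$, and $\BB_r$ is the ball of radius $r$ centred at $0$. Three classical $L^2$ theorems will be used. In each of them $\psi$ is psh on a pseudoconvex open set $D\subset\C^n$.

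\begin{itemize}
\item {\it H\"ormander's estimate} ([H\"or65], [Dem82]). Suppose $i\partial\bar\partial\psi\geq\gamma$ for a smooth semipositive form $\gamma$. If $\eta$ is a smooth $\bar\partial$-closed $(0,1)$-form with $i\bar\eta\wedge\eta\leq H\gamma$, where $H\geq 0$ is locally bounded, then $\bar\partial v=\eta$ has a solution with $\int_D|v|^2e^{-2\psi}\leq\int_DHe^{-2\psi}$.

\item {\it The Ohsawa--Takegoshi theorem} ([OT87]). If $D$ is bounded and $L$ is an affine subspace, possibly a point, then every $f\in\cH_{D\cap L}(\psi)$ has an extension $F\in\cH_D(\psi)$ with $\|F\|\leq C\|f\|$. The constant depends only on $n$ and on a bound for the diameter of $D$.

\item {\it Skoda's division theorem} ([Sko72]). Let $G=(G_a)$ be a finite family in $\cO(D)$. Every $f\in\cO(D)$ for which the right-hand side below is finite can be written $f=\sum G_af_a$, with $f_a\in\cO(D)$ and
$$\sum_a\int_D|f_a|^2|G|^{-2(n+1)}e^{-2\psi}\leq(n+1)\int_D|f|^2|G|^{-2(n+2)}e^{-2\psi}.$$
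\end{itemize}

\noindent In the last two statements we always take the solution of minimal norm, which depends linearly on $f$. For the standard facts on positive currents and Lelong numbers we refer to [Dem12, Chapter III].

Given a bounded measurable function $\chi\geq0$, the {\it concentration operator} $T_\chi$ on $\cH_D(\psi)$ is defined by $\langle T_\chi f,f\rangle=\int_D\chi|f|^2e^{-2\psi}$. Its trace is $\int\chi\,d\beta_{\psi,D}$. Hence it has at most $\varepsilon^{-1}\int\chi\,d\beta_{\psi,D}$ eigenvalues larger than $\varepsilon$. This section is devoted to estimating such traces.

\head{$(a)$\quad Localization}

We record three elementary rules.

\begin{itemize}
\item[(R1)] Let $\mu:D'\to D$ be a holomorphic map between open subsets of $\C^n$, injective outside a nowhere dense analytic set. Then $\beta_{\psi,D}(\mu(E))\leq\beta_{\psi\circ\mu,D'}(E)$, because $f\mapsto(f\circ\mu)\det d\mu$ decreases norms. In particular, $\beta_{\psi,D}\leq\beta_{\psi,D'}$ on $D'$ if $D'\subset D$.

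\item[(R2)] Let $\psi,\psi'$ be psh with $\psi=\psi'+\log|F|+v$, where $F$ is holomorphic and $|v|\leq M$. Then $\beta_{\psi,D}$ and $\beta_{\psi',D}$ agree up to a factor $e^{4M}$. Indeed $\cH_D(\psi)=F\,\cH_D(\psi')$, since $L^2$ holomorphic functions extend across hypersurfaces.

\item[(R3)] Let $D$ be $\C^n$ or the complement of a hypersurface in $\C^n$. If $\psi-d\log(1+|z|)$ is bounded above, then $\beta_{\psi,D}(D)=\dim\cH_D(\psi)\leq(d+1)^n$. Indeed, the elements of $\cH_D(\psi)$ extend to $\C^n$, and are polynomials of degree at most $d$ by the mean value inequality.
\end{itemize}

For a holomorphic map $G$ with values in some $\C^L$, put $\ell_G:=\frac{n+1}2\log(1+|G|^2)$. The next lemma is the usual localization principle for Bergman kernels (compare [Pop10]), in a form whose constant does not depend on $G$.

\begin{Lem}\label{l:loc}
Let $\psi$ be psh and $G$ holomorphic on a pseudoconvex domain $D$. Then
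$$B_{\psi,\{|G|<2\}}\leq C_n\,B_{\psi+\ell_G,D}\qquad\mbox{on }\{|G|\leq1\}.$$
The same inequality therefore holds for the Bergman measures, with another $C_n$.
\end{Lem}

\pf We may assume that $G$ is not constant. Let $|G(x)|\leq1$, and let $f$ have norm one in $\cH_{\{|G|<2\}}(\psi)$. Take a cut-off function $\chi$ equal to $1$ on $[0,4/3]$ and to $0$ on $[5/3,+\infty)$. We solve $\bar\partial v=f\,\bar\partial\chi(|G|)$ with the weight
$$\Psi=\psi+n\log|G-G(x)|+\tfrac12\log(1+|G|^2)$$
and with $\gamma=\frac i2\partial\bar\partial\log(1+|G|^2)$. We can take $H=C|f|^2$ on $\{4/3\leq|G|\leq5/3\}$ and $H=0$ elsewhere, so that $\int_D|v|^2e^{-2\Psi}\leq C_n$. Near $x$, the function $v$ is holomorphic and $e^{-2\Psi}$ dominates a positive multiple of $|z-x|^{-2n}$. Hence $v(x)=0$. Since $\Psi\leq\psi+\ell_G+C_n$, the holomorphic function $\chi(|G|)f-v$ has norm at most $C_n$ in $\cH_D(\psi+\ell_G)$. Its value at $x$ is $f(x)$. \epf

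\begin{Lem}\label{l:lower}
$(i)$ Let $\psi=\psi'+\ell_G+v$ on a pseudoconvex domain $D$, where $\psi'$ is psh, $|v|\leq M$ and $G(x)=0$. Suppose that the component of $\{|G|<2\}$ containing $x$ lies in the polydisc of centre $x$ and radii $r_1,\dots,r_n$. Then
$$B_{\psi,D}(x)\geq C_{n,M}^{-1}\,(r_1\cdots r_n)^{-2}\,e^{2\psi(x)}.$$
$(ii)$ If $\varphi$ is psh on $\Omega$ and strictly psh near $x_0$, then every neighbourhood $K$ of $x_0$ satisfies $\beta_{m\varphi,\Omega}(K)\geq C^{-1}m^n$ for all $m\geq1$.
\end{Lem}

\pf For $(i)$, rescale the polydisc to the unit one and apply the Ohsawa--Takegoshi theorem to the point $x$, on the given component and with the weight $\psi'$. Then use Lemma \ref{l:loc}.

Statement $(ii)$ is known (see [BD26, Theorem 1.2]), and can be deduced as follows. Let $dd^c\varphi\geq\varepsilon\omega$ on $D=\{|z-x_0|<2r\}$. For $x\in D$, apply $(i)$ with $G=\delta\sqrt m\,(z-x)$, where $\delta=\delta(n,\varepsilon)$ is so small that $m\varphi-\ell_G$ is psh on $D$. This gives $\beta_{m\varphi,D}\geq C^{-1}m^nd\lambda$. Now apply Lemma \ref{l:loc} on $\Omega$ with $G=(z-x_0)/r$, for which $\ell_G$ is bounded. \epf

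\begin{Lem}\label{l:snc}
Let $\psi=\sum a_i\log|w_i|+v$ on $\BB_4\subset\C^n$, where $a_i\geq0$, $v$ is psh, $|v|\leq M$ and $M\geq1$. Then $\beta_{\psi,\BB_4}(\BB_1)\leq C_nM^n$.
\end{Lem}

\pf By (R2) we may assume $0\leq a_i<1$. The function
$$\tilde v=\max\Big(v,\ -M+2M\,\frac{\log(|w|/2)}{\log(3/2)}\Big)$$
equals $v$ on $\BB_2$, and equals the second entry when $|w|\geq3$. It thus extends to a psh function on $\C^n$ which grows like $CM\log|w|$. Apply Lemma \ref{l:loc} on $\C^n$ to the weight $\sum a_i\log|w_i|+\tilde v$ and to $G(w)=w$. The result follows from (R1) and (R3). \epf

\head{$(b)$\quad Analytic singularities}

In this part $\varphi$ is psh and of the form $(\star)$ on $\Omega$, and no $g_l$ vanishes identically. Fix a compact set $K\subset\Omega$, and $0<r_0\leq1$ such that $K_1:=\{\dist(\cdot,K)\leq r_0\}\subset\Omega$. Hironaka's theorem provides a log resolution $\mu$ of the ideal $(g)$ over a neighbourhood of $K_1$. We choose finitely many charts $w$, each defined near $\overline\BB_5$, whose unit balls cover $\mu^{-1}(K_1)$ and in which
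$$g\circ\mu=w^\nu\,\hat g,$$
where $w^\nu$ is a monomial and the map $\hat g$ does not vanish. Let $\nu_0\geq1$ be an integer bounding the degrees of these monomials, and set
$$k:=n\nu_0,\qquad \rho(z):=|z|^2+\sum_{l=1}^p|g_l(z)|^{2/k}.$$
For $z\in\Omega$, let $X_z$ be the family of the $k^p$ points $\xi=(z,\zeta)\in\C^{n+p}$, counted with multiplicity, such that $\zeta_l^k=g_l(z)$ for all $l$. Each of them satisfies $|\xi|^2=\rho(z)$. For $t\geq1$ and $a\in\C^{n+p}$, define the cell
$$Q_a:=\{z\in K:\ \dist(a,X_z)\leq t^{-1/2}\}.$$

\begin{Prop}\label{p:cell}
Let $1\leq t\leq m$ and $\psi=m\varphi+2(n+1)t\rho$. Then
$$\beta_{\psi,\Omega}(Q_a)\leq C\big((m/t)^n+m^{n-1}\big),$$
with $C$ independent of $m$, $t$ and $a$.
\end{Prop}

\pf All constants below are independent of $m,t,a$ and of the points chosen. In each chart,
$$\psi\circ\mu=mc\sum_i\nu_i\log|w_i|+v,$$
where $v$ is continuous. It is psh outside the coordinate hyperplanes, hence everywhere. Moreover $|v|\leq Cm$ and $|v(w)-v(w')|\leq Cm|w-w'|^{1/k}$. By (R1) and Lemma \ref{l:snc}, $\beta_{\psi,\Omega}(K)\leq Cm^n$. We may therefore assume that $m$ is large.

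\step{1} {\it Let $q=k\nu_0$. The set $\{z\in K:\max_l|g_l(z)|<m^{-q}\}$ has mass $O(m^{n-1})$.}

In the unit ball of a chart, the preimage of this set is covered by the sets $\{|w_i|<\delta\}$, with $\delta=Cm^{-k}$. Take for instance $i=1$, and write $w=(w_1,w')$. On the product $\{|w_1|<4\delta\}\times\{|w'|<4\}$ we have $v(w)=v(0,w')+O(1)$. Up to a bounded term, the weight is thus the sum of $mc\nu_1\log|w_1|$ and of a function of $w'$. The Bergman measure of such a sum is a product measure. By Lemma \ref{l:snc} in dimension $1$, after rescaling, the first factor gives mass $O(1)$ to $\{|w_1|<\delta\}$. By the same lemma in dimension $n-1$, the second gives mass $O(m^{n-1})$ to $\{|w'|<1\}$. The claim follows from (R1) and (R2).

\step{2} {\it On $\Omega^\circ:=\{g_1\cdots g_p\neq0\}$, put $\omega_X:=dd^c\rho$ and $\omega_Y:=\omega+dd^c\log|g|$. Then}
\begin{equation}\label{eq:forms}
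\omega_Y^n\leq C\,\omega_X^n\qquad\mbox{\it on }K_1\cap\Omega^\circ .
\end{equation}

Put $\eta_l=dg_l/g_l$, and consider a point at which $|g_1|=\max_l|g_l|$. We have
$$\omega_X=\omega+\frac1{\pi k^2}\sum_l|g_l|^{2/k}\,i\eta_l\wedge\bar\eta_l,\qquad dd^c\log|g|\leq\sum_l\frac{|g_l|^2}{|g|^2}\,i\eta_l\wedge\bar\eta_l .$$
Since $|g_l|^{2/k}\geq|g|^{2/k}|g_l|^2/|g|^2$ and $g$ is bounded on $K_1$, we get $\omega_X\geq C^{-1}|g|^{2/k}(\omega_Y+i\eta_1\wedge\bar\eta_1)$. Therefore
$$\omega_X^n\geq C^{-1}|g|^{2n/k}\,\big(1+|\eta_1|^2_{\omega_Y}\big)\,\omega_Y^n .$$
In a chart, $\mu^*\omega_Y$ extends smoothly, so it is at most a constant times the Euclidean form. Also $\mu^*\eta_1=\sum\nu_i\,dw_i/w_i+d\hat g_1/\hat g_1$. The last term is bounded at our point, because $\hat g_1$ is there the largest component of $\hat g$. If $\nu\neq0$, some index $i$ with $\nu_i>0$ satisfies $|w_i|\leq|w^\nu|^{1/\nu_0}\leq C|g|^{1/\nu_0}$. It follows that
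$$1+|\eta_1|^2_{\omega_Y}\geq C^{-1}|g|^{-2/\nu_0}.$$
This is also true if $\nu=0$, as $|g|$ is then bounded below. Since $2n/k=2/\nu_0$, we obtain (\ref{eq:forms}).

\step{3} {\it A covering of $Q_a$.}

Let $W$ be the closure in $\Omega\times\C^p\times\mathbb P^{p-1}$ of the set of points $(\xi,[g(z)])$ with $z\in\Omega^\circ$ and $\xi\in X_z$. It is an analytic set of pure dimension $n$. On $W$, the forms $\omega_X$ and $\omega_Y$ are restrictions of smooth closed semipositive forms, namely $dd^c|\xi|^2$ and the sum of $\omega$ with the Fubini--Study form. Let $W(a,r)$ be the part of $W$ where $z\in K_1$ and $|\xi-a|<r$.

For $j<n$, the direct image of $\omega_Y^j\wedge[W]$ under the proper projection to $\Omega\times\C^p$ is a closed positive current of bidimension $(n-j,n-j)$. Lelong's monotonicity formula for this current gives
$$\int_{W(a,r)}\omega_Y^j\wedge\omega_X^{n-j}\leq Cr^{2(n-j)},\qquad 0\leq j<n,\quad r>0 .$$
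The case $j=0$ and (\ref{eq:forms}) also give $\int_{W(a,r)}\omega_Y^n\leq Cr^{2n}$. Expanding the power, we find
\begin{equation}\label{eq:vol}
\int_{W(a,\,2t^{-1/2})}(m\,\omega_Y+t\,\omega_X)^n\leq C\big((m/t)^n+m^{n-1}\big).
\end{equation}

By Step 1 and by symmetry in the indices, it suffices to bound the mass of
$$Q':=\{z\in Q_a:\ |g_1(z)|=\max_l|g_l(z)|\geq m^{-q}\}.$$
Let $y=(g_l/g_1)_{l\geq2}$ be the corresponding affine coordinates on $\mathbb P^{p-1}$. For each $z\in Q'$, choose $(z,\zeta(z))\in X_z$ within distance $t^{-1/2}$ of $a$, and put
$$\Phi(z):=\big(\sqrt m\,z,\ \sqrt t\,\zeta(z),\ \sqrt m\,y(z)\big).$$
These points lie on the analytic set obtained by rescaling the affine part of $W$ in the same way. Fix a small constant $\varepsilon_0\leq r_0$, and take a maximal $\varepsilon_0$-separated subset of $\Phi(Q')$. The balls of radius $\varepsilon_0/2$ around its points are disjoint. By Lelong's lower bound, each of them meets the rescaled set in volume at least $C^{-1}$. These pieces correspond to subsets of $W(a,2t^{-1/2})$ on which $y$ is bounded, and there the rescaled Euclidean form is at most $C(m\omega_Y+t\omega_X)$. By (\ref{eq:vol}), the set $Q'$ is therefore covered by at most $C((m/t)^n+m^{n-1})$ sets
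$$\Gamma_x:=\{z\in Q':\ |\Phi(z)-\Phi(x)|\leq\varepsilon_0\},\qquad x\in Q'.$$

\step{4} {\it Each $\Gamma_x$ has mass $O(1)$.}

Put $s_l=t^{-1/2}(|g_l(x)|^{1/k}+t^{-1/2})^{k-1}$. On the ball $\Delta=\{|z-x|<r_0m^{-1/2}\}$, outside the zeros of $g_1$, define
$$G=\Big(\frac{\sqrt m\,(z-x)}{r_0},\ \ \sqrt m\,(y-y(x)),\ \ \Big(\frac{g_l-g_l(x)}{s_l}\Big)_{1\leq l\leq p},\ \ \frac{\varepsilon_0m^{-q}}{g_1}\Big).$$
On $\Gamma_x$ we have $|g_l(z)-g_l(x)|=|\zeta_l(z)^k-\zeta_l(x)^k|\leq k\varepsilon_0s_l$. Hence $\Gamma_x\subset\{|G|\leq1/8\}$ if $\varepsilon_0$ is small enough. We claim that
\begin{equation}\label{eq:flat}
\psi=mc\log|g_1|+\operatorname{Re}F+O(1)\qquad\mbox{on }\{|G|<1\},
\end{equation}
where $F$ is a complex affine function of $(z,y,g)$. For the terms $\frac{mc}2\log(1+|y|^2)$, $mu(z)$ and $t|z|^2$, this is Taylor's formula at order one. The remaining terms are $t|g_l|^{2/k}=|\tau|^{2/k}$, where $\tau=t^{k/2}g_l$ satisfies
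$$|\tau-\tau_0|<(1+|\tau_0|^{1/k})^{k-1},\qquad\tau_0:=\tau(x).$$
If $|\tau_0|^{1/k}\leq2^k$, such a term is bounded. Otherwise $|\tau-\tau_0|\leq2^{k-1}|\tau_0|^{1-1/k}\leq|\tau_0|/2$, and the remainder in Taylor's formula is $O(|\tau_0|^{2/k-2}|\tau-\tau_0|^2)=O(1)$. This proves (\ref{eq:flat}).

Let $\tilde g$ be the Taylor polynomial of $g$ at $x$ of degree $d$, so that $|g-\tilde g|\leq C_dm^{-d/2}$ on $\Delta$. Let $\tilde G$ be the rational map obtained from $G$ by replacing $g$ with $\tilde g$, in $y$ as well. It is holomorphic on the pseudoconvex domain $D=\C^n\setminus\{\tilde g_1=0\}$. A point at which $|G|<1$ or $|\tilde G|<1$ lies in $\Delta$ and satisfies $\max(|g_1|,|\tilde g_1|)\geq\varepsilon_0m^{-q}$. Moreover $s_l\geq m^{-k/2}$. We fix $d=4q+k+2$. For large $m$, we then have at all such points
$$|\tilde g_1/g_1-1|\leq1/2\qquad\mbox{and}\qquad|G-\tilde G|\leq1/8.$$
Consequently
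$$\Gamma_x\subset\{|\tilde G|\leq1/4\},\qquad D':=\{|\tilde G|<1/2\}\subset\{|G|<1\}.$$
Let $\vartheta\in[0,1)$ be the fractional part of $mc$. We apply (R1), then (\ref{eq:flat}) with (R2), and finally Lemma \ref{l:loc} with the map $4\tilde G$. This gives, on $\Gamma_x$,
$$\beta_{\psi,\Omega}\ \leq\ \beta_{\psi,D'}\ \leq\ C\,\beta_{\vartheta\log|\tilde g_1|,\,D'}\ \leq\ C\,\beta_{\vartheta\log|\tilde g_1|+\ell_{4\tilde G},\,D}.$$
Adding $(n+1)\log|\tilde g_1|$ to the last weight does not change its Bergman measure. The weight becomes
$$\vartheta\log|\tilde g_1|+\tfrac{n+1}2\log\big(|\tilde g_1|^2+16\,|\tilde g_1\tilde G|^2\big),$$
and $\tilde g_1\tilde G$ is a polynomial map of degree at most $2d$. By (R3), the total mass is bounded in terms of $n$ and $d$ alone. This completes Step 4 and the proof. \epf

\head{$(c)$\quad Weights in the domain of the Monge--Amp\`ere operator}

No resolution of singularities is available in this case. We use instead a configuration of Fekete type to convert Bergman mass into Monge--Amp\`ere mass.

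\begin{Lem}\label{l:fekete}
Let $\psi$ be a bounded psh function on $\BB_4$. Put $v=\frac12\log B_{\psi,\BB_4}$ and $N=\lceil\frac12\beta_{\psi,\BB_4}(\BB_1)\rceil$. Then
$$N\leq\int_{\BB_3}\big(dd^cv+\log(18N)\,\omega\big)^n .$$
\end{Lem}

\pf Let $\kappa_x$ be the unit vector of $\cH=\cH_{\BB_4}(\psi)$ such that $f(x)=e^{v(x)}\langle f,\kappa_x\rangle$ for all $f\in\cH$. Let $\Pi$ be the orthogonal projection onto a subspace with an orthonormal basis $(e_i)$ of at most $N-1$ elements. Then
$$\int_{\BB_1}\|\Pi\kappa_x\|^2\,d\beta_{\psi,\BB_4}(x)=\sum_i\int_{\BB_1}|e_i|^2e^{-2\psi}\leq N-1<\tfrac12\beta_{\psi,\BB_4}(\BB_1).$$
Hence some $\kappa_x$ with $x\in\BB_1$ is at distance at least $1/\sqrt2$ from this subspace.

Choose $x_1,\dots,x_N\in\overline\BB_1$ maximizing the Gram determinant of the $\kappa_{x_i}$. By the preceding remark the maximum is positive, and each $\kappa_{x_i}$ is at distance at least $1/\sqrt2$ from the span of the others. So there are $f_i\in\cH$ with $\langle f_i,\kappa_{x_j}\rangle=\delta_{ij}$ and $\|f_i\|\leq\sqrt2$.

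Let $2\leq|y|\leq3$, and put $P(z)=(\langle z,y\rangle/|y|^2)^s$ with $s=\lceil\log_2(4N)\rceil$. Then $P(y)=1$, $|P|\leq1/(4N)$ on $\overline\BB_1$, and $|P|\leq8N$ on $\BB_4$. The function
$$f=P\kappa_y-\sum_iP(x_i)\,\langle\kappa_y,\kappa_{x_i}\rangle\,f_i$$
vanishes at every $x_i$. The sum has norm at most $1/2$, so $\|f\|\leq9N$ and $|f(y)|\geq e^{v(y)}/2$.

Define $v'$ in the same way as $v$, but using only the elements of $\cH$ that vanish at all the $x_i$. With $T=\log(18N)$, we have just shown that $v-T\leq v'\leq v$ on $\{2\leq|z|\leq3\}$. Since $\cH$ contains the polynomials, the psh function $v'$ is smooth outside the $x_i$. Its Lelong number at each $x_i$ is at least $1$. Put
$$w=v'\ \mbox{ on }\BB_2,\qquad w=\max\big(v',\ v+T(|z|^2-6)\big)\ \mbox{ on }\BB_3\setminus\BB_2 .$$
The maximum equals its first entry near $|z|=2$ and its second entry near $|z|=3$. Thus $w$ is psh, and Stokes' theorem gives $\int_{\BB_3}(dd^cw)^n=\int_{\BB_3}(dd^cv+T\omega)^n$. Finally, $(dd^cw)^n$ has mass at least $1$ at each $x_i$. \epf

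\begin{Prop}\label{p:D}
If $\varphi$ is as in Theorem \ref{th:beyond}$(a)$, then for every compact $K\subset\Omega$ there is $C$ such that $\beta_{m\varphi,\Omega}(K)\leq Cm^n$ for all $m\geq1$.
\end{Prop}

\pf By (R1) the statement is local. Suppose first that $\varphi=c\log|g|+O(1)$. In the charts of a log resolution, $\varphi\circ\mu-c\log|w^\nu|$ extends to a bounded psh function. We conclude by (R1) and Lemma \ref{l:snc}.

Suppose now, after rescaling, that $\varphi\in\cD$ near $\overline\BB_4$. Let $\varphi_j=\max(\varphi,-j)$ and $v_{m,j}=\frac1{2m}\log B_{m\varphi_j,\BB_4}$. As in [Dem92], the Ohsawa--Takegoshi theorem and the mean value inequality give $\varphi-C\leq v_{m,j}\leq C$ on $\BB_{7/2}$, uniformly in $m,j\geq1$. For suitable constants we thus have, on this ball,
$$\varphi':=\varphi+|z|^2-C'\ \leq\ v_{m,j}+|z|^2-C''\ \leq\ 0 .$$

We use the following properties of Cegrell's classes $\mathcal E$ and $\mathcal F$ on a ball ([Ceg04], [Blo06]). The negative elements of $\cD$ form the convex cone $\mathcal E$. Near any compact set, an element of $\mathcal E$ coincides with some $\tilde\varphi\in\mathcal F$. The total Monge--Amp\`ere mass of $\tilde\varphi$ is finite, and it bounds that of every nonpositive psh majorant of $\tilde\varphi$.

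Choose $\tilde\varphi\in\mathcal F(\BB_{7/2})$ equal to $\varphi'$ near $\overline\BB_3$. Considering its majorant $\max(\tilde\varphi,v_{m,j}+|z|^2-C'')$, we get $\int_{\BB_3}(dd^cv_{m,j}+\omega)^n\leq C$, uniformly in $m$ and $j$. Lemma \ref{l:fekete} for $\psi=m\varphi_j$ now yields $N\leq C(m+\log(18N))^n$, and hence $N\leq Cm^n$. Since $B_{m\varphi,\BB_4}\leq B_{m\varphi_j,\BB_4}$, we obtain
$$\int_{\BB_1}B_{m\varphi,\BB_4}\,e^{-2m\varphi_j}\,d\lambda\leq Cm^n .$$
It remains to let $j\to+\infty$, by monotone convergence. \epf

\subsection{Optimal local finite generation}\label{s:generation}

It is convenient to restate Definition \ref{def:N} in terms of the space $V$ spanned by the $\sigma_j$ and of the map $b(w)=\sum b_j(w)\sigma_j$. The requirement is that for each $f\in\cH_B(\psi)$ there be a holomorphic map $b:U\to V$ with
$$b(w)(w)=f(w),\qquad\|b(w)\|_{\Omega,\psi}\leq A\,\|f\|_{B,\psi},\qquad w\in U.$$
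In this form it is clear that
\begin{equation}\label{eq:change}
N(\psi,e^{2M}A)\leq N(\psi+v,A)\qquad\mbox{if }|v|\leq M\mbox{ on }\Omega .
\end{equation}
We fix a pseudoconvex open set $B'$ with $U\subset\subset B'\subset\subset B$.

\head{$(a)$\quad Bounded coefficients}

The following analytic form of Nakayama's lemma reduces exact generation to approximate generation. Extension from the diagonal is the device used for subadditivity in [DEL00] and [DPS01]. The Neumann series plays the role of the iterations in [Pop10].

\begin{Lem}\label{l:nak}
There is a constant $C_0\geq1$, independent of $\psi$, with the following property. Let $V$ be a finite dimensional subspace of $\cH=\cH_\Omega(\psi)$. Let $R:\cH\to\cH_{B'}(\psi)$ be a linear operator, and let $S(w):\cH\to V$ be linear operators depending holomorphically on $w\in U$. Suppose that, for all $f\in\cH$ and $w\in U$,
$$f(w)=(S(w)f)(w)+(Rf)(w),\qquad\|S(w)\|\leq A,\qquad\|R\|\leq\frac1{2C_0}.$$
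Then $N(\psi,2C_0A)\leq\dim V$.
\end{Lem}

\pf Apply the Ohsawa--Takegoshi theorem to the diagonal of $\Omega\times B'$, with the weight $(z,w)\mapsto\psi(z)$. It associates linearly to $f\in\cH_{B'}(\psi)$ a holomorphic function $F(z,w)$ with $F(w,w)=f(w)$ and $\|F\|\leq C\|f\|$. Put $E(w)f=F(\cdot,w)$. By the mean value inequality in $w$, the operators $E(w):\cH_{B'}(\psi)\to\cH$ have norm at most $C_0$ for $w\in U$. They depend holomorphically on $w$, and $(E(w)f)(w)=f(w)$.

Let $\delta_w$ denote evaluation at $w$ on $\cH$. The hypothesis says that $\delta_w\circ(1-E(w)R)=\delta_w\circ S(w)$. As $\|E(w)R\|\leq1/2$, we can define, for $f\in\cH_B(\psi)$,
$$b(w):=S(w)\,\big(1-E(w)R\big)^{-1}E(w)\,(f_{|B'}).$$
This is a holomorphic map from $U$ to $V$, of norm at most $2C_0A\|f\|_{B,\psi}$. It satisfies $\delta_w(b(w))=\delta_w(E(w)f_{|B'})=f(w)$. \epf

\noindent{\bf Proof of Theorem \ref{th:general}.} Consider the concentration operator of the characteristic function of $B'$. Let $V$ be spanned by its eigenvectors with eigenvalues larger than $(2C_0)^{-2}$, so that $\dim V\leq4C_0^2\,\beta_{\psi,\Omega}(B')$. Lemma \ref{l:nak} applies with $S(w)$ equal to the orthogonal projection $S$ onto $V$, and with $Rf=(f-Sf)_{|B'}$. This proves the first inequality.

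For the second one, it suffices to bound the mass of a polydisc $P$ such that the concentric polydisc $4P$ lies in $U$. We take its centre as the origin and call its radius $r$. Let $V$ have dimension $N=N(\psi,A)$ and the property in Definition \ref{def:N}. For $f$ in the unit ball of $\cH_\Omega(\psi)$, expand the corresponding map as $b(w)=\sum_\gamma w^\gamma b_\gamma$, with $b_\gamma\in V$. Cauchy's inequalities give $\|b_\gamma\|\leq A(4r)^{-|\gamma|}$. On $P$ we have $f=\sum z^\gamma b_\gamma$, and
$$\Big\|\sum_{|\gamma|\geq d}z^\gamma b_\gamma\Big\|_{P,\psi}\leq A\sum_{|\gamma|\geq d}4^{-|\gamma|}\leq2^{n-d}A .$$
The other terms lie in a fixed space of dimension at most $Nd^n$. Hence the singular values $1\geq s_1\geq s_2\geq\dots$ of the restriction map $\cH_\Omega(\psi)\to\cH_P(\psi)$ satisfy $s_j\leq2^{n-d}A$ for $j>Nd^n$. With $d_0=n+\lceil\log_2A\rceil$, we get
$$\beta_{\psi,\Omega}(P)=\sum_js_j^2\leq Nd_0^n+\sum_{d\geq d_0}N(d+1)^n\,4^{d_0-d}\leq C_nNd_0^n .$$
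This is the required estimate. \epf

\noindent{\bf Proof of Theorem \ref{th:beyond}$(a)$.} Combine Theorem \ref{th:general} with Proposition \ref{p:D}. \epf

\head{$(b)$\quad Merging generators}

We now show that, if larger coefficients are allowed, the total Bergman mass of $B'$ can be replaced with the mass of a single cell.

\begin{Prop}\label{p:merge}
Let $\psi$ be psh on $\Omega$, and let $(P_a)_{a\in\Lambda}$ be a finite family in $\cO(\Omega)$. Put
$$h=\tfrac14\log\sum_a|P_a|^4,\qquad\alpha_a=|P_a|\,e^{-h}\leq1,\qquad\psi_0=\psi+2(n+1)h .$$
Assume that, for some $M,\kappa\geq1$, we have $|h|\leq M$ on $\Omega$, $\#\Lambda\leq e^M$, and
\begin{equation}\label{eq:schur}
\sup_{B'}\sum_a\alpha_a\leq\kappa,\qquad\max_a\sum_{a'}\sup_{B'}(\alpha_a\alpha_{a'})\leq\kappa .
\end{equation}
Then, with $C$ depending only on $n$, $\kappa$ and $C_0$,
$$N(\psi,e^{CM})\leq C(1+\tau),\qquad\mbox{where}\quad\tau:=\max_a\int_{B'}\alpha_a\,d\beta_{\psi_0,\Omega}.$$
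\end{Prop}

\pf Let $\psi_1=\psi_0+2h$, and write $\|\cdot\|_0$, $\|\cdot\|_1$ for the norms of $\cH_\Omega(\psi_0)$, $\cH_\Omega(\psi_1)$. We will apply Lemma \ref{l:nak} to $\psi_1$. Set $\varepsilon=(16(n+1)\kappa^2C_0^2)^{-1}$.

\step{1} {\it Decomposition.} Skoda's theorem for the family $(P_a^2)$ decomposes each $f\in\cH_\Omega(\psi_1)$, linearly in $f$, as
$$f=\sum_aP_a^2f_a,\qquad\sum_a\|f_a\|_0^2\leq(n+1)\|f\|_1^2 .$$
Let $J=\lceil\tau/\varepsilon\rceil$. The concentration operator of $\alpha_a\mathbf 1_{B'}$ on $\cH_\Omega(\psi_0)$ has at most $J$ eigenvalues larger than $\varepsilon$. Choose an orthonormal family $e_{a,1},\dots,e_{a,J}$ whose span contains the corresponding eigenvectors. Orthogonal projection gives
$$f_a=\sum_{j=1}^Jc_{a,j}\,e_{a,j}+f_a',\qquad\int_{B'}\alpha_a|f_a'|^2e^{-2\psi_0}\leq\varepsilon\|f_a\|_0^2 .$$

\step{2} {\it Colouring.} We use the recolouring argument of Lov\'asz ([Lov66]). Let $\gamma_{aa'}=\sup_{B'}\alpha_a\alpha_{a'}$ and $L=\lceil\kappa/\varepsilon\rceil$. For a partition of $\Lambda$ into possibly empty classes $\Lambda_1,\dots,\Lambda_L$, write $a\sim a'$ if $a$ and $a'$ are distinct and in the same class. Choose the partition minimizing $\sum_{a\sim a'}\gamma_{aa'}$. Moving a single index to another class cannot decrease this sum. Hence, for every $a$,
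$$\sum_{a':\,a'\sim a}\gamma_{aa'}\leq\frac\kappa L\leq\varepsilon .$$

\step{3} {\it The generators.} For $1\leq i\leq L$ and $1\leq j\leq J$, put
$$\sigma_{i,j}=\sum_{a\in\Lambda_i}P_a\,e_{a,j},\qquad b_{i,j}=\sum_{a\in\Lambda_i}c_{a,j}\,P_a .$$
The $\sigma_{i,j}$ do not depend on $f$. Let $V$ be their span, and define
$$S(w)f=\sum_{i,j}b_{i,j}(w)\,\sigma_{i,j},\qquad Rf=\Big(f-\sum_{i,j}b_{i,j}\,\sigma_{i,j}\Big)_{|B'} .$$
The functions $F_{aa'}=\sum_jc_{a,j}\,e_{a',j}$ satisfy $\|F_{aa'}\|_0\leq\|f_a\|_0$. The element $S(w)f$ is a sum of at most $(\#\Lambda)^2$ terms $P_a(w)\,P_{a'}F_{aa'}$. Since $|P_a|\leq e^M$ and $|P_{a'}|e^{-2h}\leq e^M$, we get $\|S(w)\|\leq\sqrt{n+1}\,e^{4M}$.

Expanding the products $b_{i,j}\sigma_{i,j}$, we find
$$Rf=\sum_aP_a^2f_a'-\sum_{a\sim a'}P_aP_{a'}F_{aa'} .$$
On $B'$, the Cauchy--Schwarz inequality and (\ref{eq:schur}) give
\begin{align*}
\Big|\sum_aP_a^2f_a'\Big|^2e^{-4h}&\leq\Big(\sum_a\alpha_a^3\Big)\sum_a\alpha_a|f_a'|^2\leq\kappa\sum_a\alpha_a|f_a'|^2,\\
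\Big|\sum_{a\sim a'}P_aP_{a'}F_{aa'}\Big|^2e^{-4h}&\leq\Big(\sum_{a,a'}\alpha_a\alpha_{a'}\Big)\sum_{a\sim a'}\alpha_a\alpha_{a'}|F_{aa'}|^2\leq\kappa^2\sum_{a\sim a'}\gamma_{aa'}|F_{aa'}|^2 .
\end{align*}
We integrate against $e^{-2\psi_0}$ and use Steps 1 and 2. The result is
$$\|Rf\|^2_{B',\psi_1}\leq4\kappa^2\varepsilon\sum_a\|f_a\|_0^2\leq\frac{\|f\|_1^2}{4C_0^2}.$$
Lemma \ref{l:nak} yields $N(\psi_1,2C_0\sqrt{n+1}\,e^{4M})\leq LJ$. Since $\psi_1-\psi=2(n+2)h$, we conclude by (\ref{eq:change}). \epf

\noindent{\bf Proof of Theorem \ref{th:main}$(a)$.} Assume first that $(\star)$ holds on $\Omega$ with $g$ bounded. We use the notation of Proposition \ref{p:cell}, with $K=\overline{B'}$ and $1\leq t\leq m$. The sets $X_z$ are contained in a fixed ball, of radius $R_0$ say. Let $\Lambda$ be the set of points of the lattice $t^{-1/2}\Z[i]^{n+p}$ whose coordinates all have modulus at most $R_0+1$. For $a\in\Lambda$, put
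$$P_a(z):=\sum_{\xi\in X_z}\exp\big(2t\langle\xi,a\rangle-t|a|^2\big).$$
This expression is symmetric in the $k$-th roots of each $g_l$, so it is holomorphic on $\Omega$. The term of index $\xi$ has modulus $\exp(t\rho(z)-t|\xi-a|^2)$. We claim that
\begin{equation}\label{eq:peak}
|P_a(z)|\leq Ce^{t\rho(z)-t\dist(a,X_z)^2},\qquad\max_{a\in\Lambda}|P_a(z)|\geq C^{-1}e^{t\rho(z)} .
\end{equation}

The first inequality is immediate. For the second, note that $P_a$ is a product of one-variable factors and that $\Lambda$ is a product set. For the factors involving the $z_i$, we take a nearest lattice point. For the others, after scaling by $\sqrt t$, we are given $\zeta\in\C$ and must find $a\in\Z[i]$ with $|a|\leq|\zeta|+1$ and
$$\Big|\sum_{\theta^k=1}\exp\big(2\theta\zeta\bar a-|a|^2\big)\Big|\geq C_k^{-1}e^{|\zeta|^2}.$$
If $|\zeta|$ exceeds a large constant depending on $k$, take $a$ nearest to $\zeta$. The term $\theta=1$ then has modulus at least $e^{|\zeta|^2-1}$. The sum of the others is at most half of this, because $|\theta\zeta-a|\geq|\theta-1||\zeta|-1$. For the remaining $\zeta$, take $a=0$, for which the sum equals $k$. This proves (\ref{eq:peak}).

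Gaussian sums over the lattice are bounded uniformly in $t$. Thus (\ref{eq:peak}) gives
$$h=t\rho+O(1),\qquad\alpha_a(z)\leq Ce^{-t\dist(a,X_z)^2},\qquad\sum_a\alpha_a\leq C .$$
Each $X_z$ is an orbit of the finite unitary group $\Theta$ which multiplies the $\zeta_l$ by $k$-th roots of unity. Therefore $\alpha_a\alpha_{a'}\leq C\max_{\theta\in\Theta}\exp(-t|\theta a-a'|^2/2)$. It follows that the hypotheses of Proposition \ref{p:merge} hold with $\kappa\leq C$ and $M\leq Ct$.

Let $a'$ run through the finer lattice $((n+p)t)^{-1/2}\Z[i]^{n+p}$. Every point of $\C^{n+p}$ is within distance $t^{-1/2}$ of this lattice, so
$$\alpha_a\leq C\sum_{a'}e^{-t|a-a'|^2/2}\,\mathbf 1_{Q_{a'}}\qquad\mbox{on }K .$$
For $\psi=m\varphi$ we have $\psi_0=m\varphi+2(n+1)t\rho+O(1)$. By (R2) and Proposition \ref{p:cell}, $\tau\leq C((m/t)^n+m^{n-1})$. Proposition \ref{p:merge} now gives a constant $C_1\geq1$ such that
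$$N(m\varphi,e^{C_1t})\leq C\big((m/t)^n+m^{n-1}\big),\qquad1\leq t\leq m .$$
Since $N(\psi,A)$ is nonincreasing in $A$, statement $(a)$ follows with $A_0=e^{C_1}$ and $t=\min(m,C_1^{-1}\log A)$.

Assume next that $(\star)$ holds only near $x_0$. Let $\Omega'\subset B$ be a ball centred at $x_0$ such that $(\star)$ holds, with $g$ bounded, on the ball of twice the radius. Take $U\subset\subset B'\subset\subset\Omega'$. Construct the $P_a$ on the double ball, where they are bounded by $e^{Ct}$. Then replace them with their Taylor polynomials at $x_0$ of degree $\lceil C't\rceil$. On $\Omega'$ the error is at most $e^{-C''t}$, where $C''$ can be made as large as we wish by increasing $C'$. As the distances $\dist(a,X_z)$ are bounded, (\ref{eq:peak}) remains true on $\Omega'$. The new functions are bounded by $e^{Ct}$ on $\Omega$, and $P_0=k^p$, so $0\leq h\leq Ct$ on $\Omega$. Finally $\beta_{\psi_0,\Omega}\leq\beta_{\psi_0,\Omega'}$ by (R1), and Proposition \ref{p:cell} applies on $\Omega'$. The rest of the argument is unchanged. \epf

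\noindent{\bf Proof of Theorem \ref{th:main}$(b)$ and $(c)$.} Statement $(b)$ follows from Theorem \ref{th:general} and Lemma \ref{l:lower}$(ii)$. It does not use $(\star)$.

For $(c)$ we may assume that $n\geq2$ and that $m$ is large. The argument is the standard one for $\mm$-full ideals (cf.\ [Wat87]). Let $x\in U$ be an isolated zero of $g$, let $(\cO,\mm)$ be the local ring at $x$, and let $I=\cI(m\varphi)_x$. By Nadel's theorem, any family as in Definition \ref{def:N} generates $I$. Hence $N(m\varphi,A)\geq\dim I/\mm I$.

The ideal $I$ has finite codimension. Since $\varphi\leq c\log|z-x|+O(1)$, it is contained in $\mm^d$, where $d=\lfloor mc\rfloor-n$. It is defined by finitely many conditions $\ord_Ef\geq a_E$, where $E$ runs through the divisors over $x$ on a log resolution. A generic linear form $\ell\in\mm$ satisfies $\ord_E\ell=\ord_E\mm$ for all these $E$. Thus $\ell f\in\mm I$ if and only if $f\in I$. In other words, multiplication by $\ell$ on the finite dimensional space $\cO/\mm I$ has kernel $I/\mm I$. The kernel and the cokernel have the same dimension, so
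$$\dim I/\mm I=\dim\cO/(\mm I+(\ell))\geq\dim\cO/(\mm^{d+1}+(\ell))=\binom{d+n-1}{n-1}.$$
The last number is at least $C^{-1}m^{n-1}$. \epf

\noindent{\bf Proof of Corollary \ref{cor:main}.} If $N_m$ satisfies (\ref{eq:pop}), Theorem \ref{th:main}$(b)$ gives $N_m(1+\log N_m)^n\geq C^{-1}m^n$. Hence $N_m\geq C^{-1}(m/\log m)^n$. Conversely, by $(a)$ and $(b)$, the integer $N_m:=N(m\varphi,m^{\varepsilon/2})$ is comparable to $(m/\log m)^n$. For large $m$ we have $m^\varepsilon\leq CN_m$, so this integer satisfies (\ref{eq:pop}). \epf

\subsection{Arbitrary singularities}\label{s:examples}

There are psh functions with infinite Monge--Amp\`ere mass near a hyperplane, constructed by Shiffman and Taylor (see [Siu75]) and by Kiselman ([Kis84]). Popovici observed in [Pop06] that they lead to regularizations with unbounded masses. The examples below are in the same spirit: we add up smooth or analytic pieces which stay above $\log|z_1|$ but have rapidly growing degrees in the other variables. Definition \ref{def:N} is invariant under translations and dilations, so we may assume that $0\in U$ and $\Omega\subset\BB_1$.

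\medskip
\noindent{\bf Proof of Theorem \ref{th:beyond}$(b)$.} Choose numbers
$$L_k\geq k\,\max\{A_m(1+\log A_m)^n:\ m<(n+1)2^{k+1}\},$$
and put $\delta_k=e^{-L_k}$. Define
$$\chi_k=\tfrac12\log\Big(|z_1|^2+\delta_k^2\big(1+|e^{L_kz_2}|^2\big)\Big),\qquad\varphi=|z|^2+\sum_{k\geq1}2^{-k}\chi_k .$$
Each $\chi_k$ is smooth and psh, and $\log|z_1|\leq\chi_k\leq1$ on $\Omega$. So $\varphi$ is strictly psh, and it is continuous outside $\{z_1=0\}$. For each $k_0$, it dominates the sum of $2^{-k_0}\log|z_1|$ and of a smooth function. Hence all its Lelong numbers vanish.

Given a large $m$, choose $k$ with $(n+1)2^k\leq m<(n+1)2^{k+1}$. Then $m\varphi-(n+1)\chi_k$ is psh. Fix a closed ball $K\subset U$ centred at $0$, and let
$$E_k=\{x\in K:\ 0<|x_1|\leq\delta_k,\ \ |\operatorname{Re}x_2|\leq1/L_k\}.$$
This set has volume at least $C^{-1}\delta_k^2/L_k$. For $x\in E_k$, consider
$$G(z)=\Big(\frac{z_1-x_1}{\delta_k},\ \ 4\big(e^{L_k(z_2-x_2)}-1\big)\Big).$$
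The ratio of $1+|G|^2$ to $\delta_k^{-2}e^{2\chi_k}$ lies between two positive absolute constants. Thus $m\varphi$ is the sum of $\ell_G$, of a psh function, and of a function bounded in terms of $n$ only. The component of $\{|G|<2\}$ containing $x$ lies in the polydisc of centre $x$ and radii $2\delta_k,1/L_k,2,\dots,2$. By Lemma \ref{l:lower}$(i)$, the density of $\beta_{m\varphi,\Omega}$ is at least $C^{-1}L_k^2/\delta_k^2$ on $E_k$. Therefore $\beta_{m\varphi,\Omega}(K)\geq C^{-1}L_k$, and Theorem \ref{th:general} gives
$$N(m\varphi,A_m)\geq\frac{L_k}{C(1+\log A_m)^n}\geq\frac kC\,A_m .$$
This exceeds $A_m$ for large $m$. \epf

In this example $\cI(m\varphi)=\cO_\Omega$ for every $m$, so the obstruction comes entirely from the size of the coefficients. In higher dimension it can be purely algebraic.

\medskip
\noindent{\bf Proof of Theorem \ref{th:beyond}$(c)$.} We take the given point as the origin, and write $z'=(z_2,z_3)$. Choose integers $L_k>\max\{A_m:m<2^{k+2}\}$, and put
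$$\varphi=|z|^2+\sum_{k\geq1}2^{-k-1}\log\big(|z_1|^2+|z'|^{2L_k}\big).$$
This function is invariant under rotations of each coordinate, so $I=\cI(m\varphi)_0$ is a monomial ideal. Let $J$ be its image in $\C\{z_2,z_3\}$, obtained by setting the other variables equal to $0$.

If $m2^{-k_0}<1$, then $m\varphi\geq m2^{-k_0}\log|z_1|+C_m\log|z'|$. So $I$ contains a power of $z_2$, and $J\neq0$. The monomial ideal $J$ is invariant under the unitary group of the variables $z'$, which acts irreducibly on homogeneous polynomials of each degree. Hence $J=(z_2,z_3)^d$ for some $d$, and $z_2^d\in I$.

For $m\geq4$, choose $k$ with $2^{k+1}\leq m<2^{k+2}$. Then $m\varphi\leq\log(|z_1|^2+|z'|^{2L_k})+C_m$. Integrating $|z_2|^{2d}e^{-2m\varphi}$ over $|z_1|<|z'|^{L_k}$, we see that $|z_2|^{2d}|z'|^{-2L_k}$ is integrable near the origin of $\C^2$. This forces $d>L_k-2$. So $J$, and with it $I$, needs at least $d+1\geq L_k>A_m$ generators. \epf

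\vspace{3ex}
\noindent{\bf\Large References}
\medskip

{\parindent0pt\parskip1ex

[Ber03] B. Berndtsson --- {\it Bergman Kernels Related to Hermitian Line Bundles over Compact Complex Manifolds} --- Contemp. Math. {\bf 332} (2003), 1--17.

[Blo06] Z. B\l ocki --- {\it The Domain of Definition of the Complex Monge--Amp\`ere Operator} --- Amer. J. Math. {\bf 128} (2006), 519--530.

[BD26] Z. B\l ocki, T. Darvas --- {\it Sharp $C^{1,\bar1}$ Estimates in K\"ahler Quantization and Non-pluripolar Radon Measures} --- arXiv:2602.03111.

[Ceg04] U. Cegrell --- {\it The General Definition of the Complex Monge--Amp\`ere Operator} --- Ann. Inst. Fourier {\bf 54} (2004), 159--179.

[Dem82] J.-P. Demailly --- {\it Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete} --- Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 15} (1982), 457--511.

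[Dem92] J.-P. Demailly --- {\it Regularization of Closed Positive Currents and Intersection Theory} --- J. Alg. Geom. {\bf 1} (1992), 361--409.

[Dem12] J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book, Institut Fourier, 2012.

[DEL00] J.-P. Demailly, L. Ein, R. Lazarsfeld --- {\it A Subadditivity Property of Multiplier Ideals} --- Michigan Math. J. {\bf 48} (2000), 137--156.

[DPS01] J.-P. Demailly, T. Peternell, M. Schneider --- {\it Pseudo-effective Line Bundles on Compact K\"ahler Manifolds} --- Internat. J. Math. {\bf 12} (2001), 689--741.

[H\"or65] L. H\"ormander --- {\it $L^2$ Estimates and Existence Theorems for the $\bar\partial$ Operator} --- Acta Math. {\bf 113} (1965), 89--152.

[Kis84] C. O. Kiselman --- {\it Sur la d\'efinition de l'op\'erateur de Monge--Amp\`ere complexe} --- Lecture Notes in Math. {\bf 1094}, Springer, 1984, 139--150.

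[Lan67] H. J. Landau --- {\it Necessary Density Conditions for Sampling and Interpolation of Certain Entire Functions} --- Acta Math. {\bf 117} (1967), 37--52.

[Lin01] N. Lindholm --- {\it Sampling in Weighted $L^p$ Spaces of Entire Functions in $\C^n$ and Estimates of the Bergman Kernel} --- J. Funct. Anal. {\bf 182} (2001), 390--426.

[Lov66] L. Lov\'asz --- {\it On Decomposition of Graphs} --- Studia Sci. Math. Hungar. {\bf 1} (1966), 237--238.

[Nad90] A. M. Nadel --- {\it Multiplier Ideal Sheaves and K\"ahler--Einstein Metrics of Positive Scalar Curvature} --- Ann. of Math. {\bf 132} (1990), 549--596.

[OT87] T. Ohsawa, K. Takegoshi --- {\it On the Extension of $L^2$ Holomorphic Functions} --- Math. Z. {\bf 195} (1987), 197--204.

[Pop04] D. Popovici --- {\it Coh\'erence des faisceaux d'id\'eaux multiplicateurs avec estimations} --- C. R. Math. Acad. Sci. Paris {\bf 338} (2004), 151--156.

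[Pop06] D. Popovici --- {\it Regularisation of Currents with Mass Control and Singular Morse Inequalities} --- arXiv:math/0603738.

[Pop10] D. Popovici --- {\it Effective Local Finite Generation of Multiplier Ideal Sheaves} --- Ann. Inst. Fourier {\bf 60} (2010), 1561--1594; arXiv:math/0603734.

[Siu75] Y.-T. Siu --- {\it Extension of Meromorphic Maps into K\"ahler Manifolds} --- Ann. of Math. {\bf 102} (1975), 421--462.

[Sko72] H. Skoda --- {\it Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids} --- Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 5} (1972), 545--579.

[Wat87] J. Watanabe --- {\it $\mm$-Full Ideals} --- Nagoya Math. J. {\bf 106} (1987), 101--111.

}

\end{document}
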